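\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{questionA}{Question A}
\newtheorem*{questionB}{Question B}

\title{An elementary fibered link whose\\ Alexander and Thurston norms differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Statement of results}

The first cohomology of a 3-manifold carries two seminorms, Thurston's,
defined by embedded surfaces, and McMullen's, defined by the Alexander
polynomial. McMullen asked whether they coincide when the manifold fibers
over the circle. Dunfield \cite{Dunfield} showed that they need not, even for
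link exteriors in $S^3$, and that a fibered face of the Thurston ball can be
smaller than the face of the Alexander ball containing it. This note gives a
short proof of Dunfield's result from classical knot theory. The example is a
link made of a Whitehead double and a cable of the trefoil.

Throughout, $M$ is a compact, connected, orientable 3-manifold whose boundary
is empty or consists of tori. Write $Q = H_1(M;\Z)/\text{torsion}$
multiplicatively, and let $\widetilde M$ be the cover with deck group $Q$.
The \emph{Alexander polynomial} $\Delta_M \in \Z Q$ is the greatest common
divisor of the zeroth elementary ideal of the $\Z Q$-module
$H_1(\widetilde M)$. (This agrees with the definition by relative homology;
see \cite{Traldi}.) In particular, if the module has a square presentation
matrix, then $\Delta_M$ is its determinant. The \emph{Alexander norm} of
$\phi \in H^1(M;\R)$ is
\[
\norm{\phi}_A = \max\{\phi(g) - \phi(g') : g, g' \text{ occur in } \Delta_M\}.
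\]
The \emph{Thurston norm} $\norm{\phi}_T$ of an integral class is the least
value of $\sum_i \max(0,-\chi(S_i))$, where the $S_i$ are the components of a
properly embedded oriented surface dual to $\phi$. It extends to a seminorm
on $H^1(M;\R)$. Let $B_A$ and $B_T$ be the two unit balls. The classes of
fibrations whose fibers have negative Euler characteristic are the integral
points in the open cones over certain top-dimensional faces of $B_T$, called
the \emph{fibered faces} \cite{ThurstonNorm}.

\begin{theorem}[McMullen \cite{McMullen}]
If $b_1(M) \geq 2$, then $\norm{\cdot}_A \leq \norm{\cdot}_T$, with equality
on the class of every fibration $M \to S^1$.
\end{theorem}

Each fibered face $F_T$ of $B_T$ therefore lies in a face $F_A$ of $B_A$.
Suppose that $M$ fibers and $b_1(M) \geq 2$. The first question below is
McMullen's, and the second is Dunfield's weakening of it.

\begin{questionA}
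Must $\norm{\cdot}_A$ and $\norm{\cdot}_T$ be the same seminorm?
\end{questionA}

\begin{questionB}
Must $F_T = F_A$ for each fibered face $F_T$?
\end{questionB}

The main theorem answers both.

\begin{theorem}\label{main}
There is a two-component link in $S^3$ whose exterior $M$ fibers over the
circle, and for which every fibered face $F_T$ is a proper subset of $F_A$.
Moreover, $\norm{\psi}_A = 0 < \norm{\psi}_T$ for some $\psi \in H^1(M;\Z)$.
So Questions A and B both have negative answers.
\end{theorem}

Dunfield gave two proofs of the negative answer. One starts from the
unfaithfulness of the Burau representation \cite{Moody, LongPaton, Bigelow},
and also needs pseudo-Anosov elements in its kernel and Thurston's
hyperbolization theorem. The other applies Brown's algorithm \cite{Brown} for
the Bieri--Neumann--Strebel (BNS) invariant to a 17-crossing link, which was
found by computer, as was the presentation of its group. Later, Friedl and
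Kim \cite{FriedlKim} determined the whole Thurston norm of that link, and
Vidussi \cite{Vidussi} made closed examples by gluing fibered knot exteriors
to its exterior.

The proof here starts from the Hopf link, whose Alexander polynomial is $1$,
and ties a trefoil into it along an unknotted curve $C$. The Alexander
polynomial of the result depends only on the homology class of $C$, so the
Alexander norm is degenerate. The result fibers if $C$ is braided about one
component. If $C$ forms a Whitehead link with the other component, then that
component becomes knotted, and the Thurston norm detects this. A braid with
five crossings meets both conditions.

This link is a satellite, whereas Dunfield's are hyperbolic. For the reader
who wants that property too, I give a second example. It is equally short,
but it relies on theorems of Penner and Thurston.

\begin{theorem}\label{hyperbolic}
The link in Theorem~\ref{main} can be chosen hyperbolic, with fiber a
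twice-holed torus.
\end{theorem}

\subsection{Connection to the BNS invariants}

Neither example uses BNS invariants. However, \cite{Dunfield} also computes
one such invariant from the Alexander polynomial, and I include a direct proof
of that result. For nonzero $\xi \colon Q \to \R$, put
$Q_\xi = \{q : \xi(q) \geq 0\}$. The invariant $\Sigma_A$ consists of the rays
$[\xi]$ such that $H_1(\widetilde M)$ is finitely generated over $\Z N$ for
some finitely generated submonoid $N \subset Q_\xi$; see \cite{BNS}. The
\emph{lowest part} of a nonzero $p \in \Z Q$ is the sum of the terms on which
$\xi$ is least. Call $p$ \emph{$\xi$-monic} if its lowest part is $\pm q$ for
some $q \in Q$.

\begin{theorem}[Dunfield {\cite{Dunfield}}]\label{sigma}
The ray $[\xi]$ lies in $\Sigma_A$ if and only if $\Delta_M$ is $\xi$-monic.
\end{theorem}

Since $\Delta_M$ is symmetric \cite{Turaev}, one may replace ``least'' by
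``greatest'' here. When the Newton polytope of $\Delta_M$ has more than one
point, the classes that are greatest at a single given vertex form the open
cone over the dual face of $B_A$. This gives the form stated in
\cite{Dunfield}: $\Sigma_A$ is the projection of the open faces of $B_A$ dual
to the vertices with coefficient $\pm 1$.

\subsection{Outline of the paper}

Section~\ref{satellite} is the entire proof of Theorem~\ref{main}.
Sections~\ref{twists} and \ref{bns} prove Theorems~\ref{hyperbolic} and
\ref{sigma}. The three sections are independent of one another.

\subsection{Acknowledgments}

The idea of refuting Question~B with a degenerate Alexander norm comes from
Dunfield's Burau argument. Tying a knot along a curve is the classical
satellite construction. Lemmas~\ref{fibers} and \ref{alex} are instances of
the standard behavior of fibrations and Alexander polynomials under splicing
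\cite{EN}, which Vidussi's construction also exploits. What is added here is
the choice of curve, which removes the need for a counterexample to start
from. Splicing only Seifert pieces would not do, since the norms agree for
graph links \cite{Long}.

Section~\ref{twists} follows the plan of Dunfield's Burau argument, with
separating Dehn twists in place of an element of the Burau kernel.
Section~\ref{bns} combines known ideas: a finiteness criterion of Bieri and
Strebel \cite{BS}, and a cancellation in the chain complex that is familiar
from Novikov homology \cite{Pajitnov, Kielak}; see also \cite{CEP}.

\section{A satellite of the trefoil}\label{satellite}

Close up the 3-strand braid
\[
\sigma_1 \sigma_2^{-1} \sigma_1 \sigma_2^{-1} \sigma_1,
\]
and let $U$ be its axis. The first strand closes to a knot $K$, and the other
two close to a knot $C$. Three facts can be read from the word.
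\begin{enumerate}
\item[(a)] $K$ is a closed 1-braid, so $K \cup U$ is a Hopf link. Erasing the
first strand leaves the 2-braid $\sigma_1$, so $C$ is unknotted.
\item[(b)] $\lk(C,U) = 2$. The crossings between $K$ and $C$ have signs
$+,-,-,+$, so $\lk(C,K) = 0$.
\item[(c)] $K \cup C$ is the Whitehead link, in its usual alternating
five-crossing diagram. In particular it is not split.
\end{enumerate}

Let $E$ be the exterior of the trefoil. It fibers over the circle, and its
infinite cyclic cover has first homology $\Z[t^{\pm1}]/(t^2-t+1)$; see
\cite{Rolfsen}. Remove a tubular neighborhood $N(C)$ from $S^3$ and glue in
$E$, matching the meridian of $C$ to the longitude of $E$ and the longitude of
$C$ to the meridian of $E$. The exterior $V$ of $C$ is a solid torus whose
meridian is the longitude of $C$, so $V \cup E$ is again $S^3$. Let
$K' \cup U'$ be the image of $K \cup U$ in this sphere, and let $M$ be its
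exterior. If $Y$ is the exterior of $K \cup U \cup C$, then
\[
M = Y \cup E, \qquad\text{while}\qquad X = Y \cup N(C) \cong T^2 \times I
\]
is the exterior of the Hopf link.

Both $H_1(M)$ and $H_1(X)$ are obtained from $H_1(Y)$ by killing the meridian
of $C$. Identify them with the free abelian group $Q$ on the meridians $x$ of
$K$ and $y$ of $U$. The longitudes of $K$ and $U$ represent $y$ and $x$
respectively. By (b), the meridian of $E$ represents $y^2$.

\begin{lemma}\label{fibers}
$M$ fibers over the circle.
\end{lemma}

\begin{proof}
The discs spanning the axis $U$ fiber $Y$, and each meets $\partial N(C)$ in
two meridians of $C$. Composing the fibration $E \to S^1$ with the double
cover of $S^1$ gives a fibration in which each fiber meets $\partial E$ in two
longitudes. The gluing matches these curves, so the fibrations fit together.
The fiber of $M$ has genus two and two boundary circles.
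\end{proof}

\begin{lemma}\label{alex}
$\Delta_M = y^4 - y^2 + 1$.
\end{lemma}

\begin{proof}
Tildes denote preimages in the $Q$-covers of $M$ and $X$, which agree over
$Y$. Put $T = \partial E = \partial N(C)$. The components of $\widetilde T$,
$\widetilde{N(C)}$ and $\widetilde E$ are all indexed by
$Q/\langle y^2\rangle$. They are copies of $S^1 \times \R$, of
$D^2 \times \R$, and of the infinite cyclic cover of $E$, respectively.

Since $\widetilde X = \R^2 \times I$ is contractible, its Mayer--Vietoris
sequence shows that $H_1(\widetilde T) \to H_1(\widetilde Y)$ is an
isomorphism. The map $H_0(\widetilde T) \to H_0(\widetilde E)$ is also an
isomorphism. The Mayer--Vietoris sequence of
$\widetilde M = \widetilde Y \cup \widetilde E$ therefore gives
\[
H_1(\widetilde M) \cong H_1(\widetilde E) \cong \Z Q/(t^2-t+1),
\qquad t = y^2. \qedhere
\]
\end{proof}

Define $\psi \in H^1(M;\Z)$ by $\psi(x) = 1$ and $\psi(y) = 0$.

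\begin{lemma}\label{thurston}
$\norm{\psi}_T > 0$.
\end{lemma}

\begin{proof}
The knot $K'$ is a Whitehead double of the trefoil, so it is nontrivial.
(The torus $T$ is incompressible in $E$, and by (c) it is incompressible in
$V \setminus K$. Hence the group of $K'$ contains $\Z^2$.) By Dehn's lemma,
the longitude of $K'$ is not null-homotopic in $S^3 \setminus K'$.

Suppose $\norm{\psi}_T = 0$. Then $\psi$ is dual to a surface $S$ whose
components are spheres, tori, discs and annuli. On $\partial N(K')$ the class
$\psi$ is dual to the longitude, and on $\partial N(U')$ it is dual to the
meridian. So each circle of $\partial S$ is a longitude of $K'$, a meridian of
$U'$, or inessential in $\partial M$, and the number of longitudes is odd.
Some disc or annulus of $S$ thus has exactly one longitude of $K'$ in its
boundary. Its other boundary circle, if there is one, is null-homotopic in
$S^3 \setminus K'$. Then so is the longitude, a contradiction.
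\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{fibers}, $B_T$ has a fibered face. By Lemma~\ref{alex},
$\norm{\phi}_A = 4|\phi(y)|$. So $\norm{\psi}_A = 0$, and $B_A$ is a strip
whose two faces are entire lines parallel to $\psi$. By Lemma~\ref{thurston},
$B_T$ contains no line parallel to $\psi$. Hence $F_T \neq F_A$ for every
fibered face $F_T$.
\end{proof}

\section{A hyperbolic example}\label{twists}

Write $\tau_\gamma$ for the Dehn twist about a curve $\gamma$. I use the
following two results. If two multicurves together fill a surface, then a
product of positive twists about the curves of the first and negative twists
about the curves of the second, with every curve used, is pseudo-Anosov
\cite{Penner}. The mapping torus of a pseudo-Anosov map is hyperbolic
\cite{ThurstonII}, and so its Thurston norm vanishes only at $0$
\cite{ThurstonNorm}.

\begin{proof}[Proof of Theorem~\ref{hyperbolic}]
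The figure-eight knot has fiber a once-holed torus $F$ and monodromy
$\tau_a \tau_b^{-1}$, where the curves $a$ and $b$ meet once. The monodromy
acts on $H_1(F)$ by a matrix $R$ with characteristic polynomial
$t^2 - 3t + 1$. Let $F_0$ be $F$ minus an open disc $D$ lying away from
$a \cup b$. Let $P \subset F_0$ be a regular neighborhood of $a \cup b$, and
put $c = \partial P$.

Cutting $F_0$ along $b$ gives a four-holed sphere $W$, in which $c$ separates
the two copies of $b$ from the other two holes. Choose a curve $e \subset W$
that separates the holes in the same way and is not isotopic to $c$. Put
$P' = \tau_e(P)$ and $c' = \partial P'$. Then $c'$ misses $b$, and it is not
isotopic to $c$ because $i(c,c') = i(c,e)^2 > 0$
\cite[Proposition~3.2]{FM}. As $e$ bounds a subsurface, $\tau_e$ acts
trivially on $H_1(F_0)$. So $H_1(P')$ and $H_1(P)$ have the same image in
$H_1(F_0)$, namely the span of $a$ and $b$. Let $M$ be the mapping torus of
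\[
h = \tau_a \, \tau_c \, \tau_b^{-1} \tau_{c'}^{-1} \colon F_0 \to F_0 .
\]

\emph{$M$ is a link exterior.} In $F$, both $c$ and $c'$ are parallel to
$\partial F$, so their twists are central and cancel. Thus $M$ is the
figure-eight knot exterior with the solid torus $D \times S^1$ removed.

\emph{$M$ is hyperbolic.} An essential non-peripheral curve that misses $b$ is
either isotopic to $b$, and so meets $a$, or is non-peripheral in $W$, and so
meets $c$ or $c'$. Hence the multicurves $a \cup c$ and $b \cup c'$ fill
$F_0$, and $h$ is pseudo-Anosov.

\emph{$\Delta_M = y^2 - 3y + 1$.} The map $h$ acts on
$H_1(F_0) = \langle a,b\rangle \oplus \langle \partial D\rangle$ by
$R \oplus 1$, and $\det(R - I) = -1$. So $a$ and $b$ die in $H_1(M)$, which is
free on $x = [\partial D]$ and the meridian $y$ of the figure-eight knot.
Therefore $\widetilde M = \widetilde F_0 \times \R$, where $\widetilde F_0$ is
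the infinite cyclic cover of $F_0$ to which $P$ and $P'$ lift
homeomorphically. Since $F_0 \simeq P \vee S^1$, the lifts of $a$ and $b$ to
one copy of $P$ form a $\Z[x^{\pm1}]$-basis of $H_1(\widetilde F_0)$.

Lift each of the four twists to the simultaneous twist about all lifts of its
curve. Every lift of $c$ or $c'$ bounds a copy of $P$ or $P'$, so those two
twists act trivially on $H_1(\widetilde F_0)$. The lift of $h$ thus acts by
$R$, and $H_1(\widetilde M)$ is presented by $yI - R$.

Now $B_A$ is a strip bounded by two lines, while $B_T$ is compact. So
$F_T \neq F_A$, and the class $\psi$ with $\psi(x)=1$ and $\psi(y)=0$ has
$\norm{\psi}_A = 0 < \norm{\psi}_T$.
\end{proof}

\section{The BNS invariant of $H_1(\widetilde M)$}\label{bns}

Fix $\xi \neq 0$. Put $\Lambda = \Z Q$ and $H = H_1(\widetilde M)$, and let
$\mathcal S \subset \Lambda$ be the set of $\xi$-monic elements. Lowest parts
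multiply, and the units of $\Lambda$ are the elements $\pm q$. So
$pp' \in \mathcal S$ if and only if both $p$ and $p'$ lie in $\mathcal S$.
It follows that $\mathcal S$ is exactly the set of elements that become units
in the localization $\Lambda_{\mathcal S}$. Theorem~\ref{sigma} is the
combination of the next two lemmas.

\begin{lemma}[cf.\ \cite{BS}]
$[\xi] \in \Sigma_A$ if and only if $H_{\mathcal S} = 0$.
\end{lemma}

\begin{proof}
As $H$ is finitely generated, $H_{\mathcal S} = 0$ means that one element of
$\mathcal S$ annihilates $H$. Suppose $u_1, \dots, u_k$ generate $H$ over
$\Z Q_\xi$. Choose $q$ with $\xi(q) > 0$, and write
$q^{-1} u_i = \sum_j a_{ij} u_j$ with $a_{ij} \in \Z Q_\xi$. Then
$\det(I - q(a_{ij}))$ annihilates $H$ and has lowest part $1$.

Conversely, suppose $1 - \sum_i n_i q_i$ annihilates $H$, where all
$\xi(q_i) > 0$. Take finitely many $e_j$ that generate $Q$ as a monoid, and
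take $m$ so large that every $q_i^m e_j$ lies in $Q_\xi$. Let $N$ be the
monoid generated by the $q_i$ and the $q_i^m e_j$. Given $q \in Q$, once $k$
is large the product of $q$ with any $k$ factors from among the $q_i$ lies in
$N$. So $qu = q(\sum_i n_i q_i)^k u \in \Z N \cdot u$ for all $u \in H$.
Hence generators of $H$ over $\Lambda$ also generate it over $\Z N$.
\end{proof}

\begin{lemma}
$H_{\mathcal S} = 0$ if and only if $\Delta_M \in \mathcal S$.
\end{lemma}

\begin{proof}
Since $\chi(M) = 0$, there is a handle decomposition of $M$ with one 0-handle,
$n$ 1-handles, and either $n-1$ 2-handles (if $\partial M \neq \emptyset$) or
$n$ 2-handles and one 3-handle (if $M$ is closed). Let $C_*$ be the resulting
chain complex of $\widetilde M$, localized at $\mathcal S$.

The entries of $\partial_1$ are $g_i - 1$, where the $g_i$ are the classes of
the 1-handles and generate $Q$. Some $\xi(g_i)$ is nonzero, so one entry is a
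unit, and $\ker \partial_1$ is free of rank $n-1$. In the closed case, the
same reasoning applied to the dual decomposition shows that an entry of
$\partial_3$ is a unit. So in both cases $C_2/\im\partial_3$ is free of rank
$n-1$. Thus $\partial_2$ induces a square presentation matrix $J$ for
$H_{\mathcal S}$.

Elementary ideals commute with localization, and so do greatest common
divisors in the unique factorization domain $\Lambda$. Hence $\det J$ equals
$\Delta_M$ up to a unit of $\Lambda_{\mathcal S}$. Finally,
$H_{\mathcal S} = 0$ exactly when $\det J$ is a unit, that is, when
$\Delta_M \in \mathcal S$.
\end{proof}

\end{document}
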